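# Sharp Noise Threshold for Spatial Wave Patterns in the Locally Coupled Kuramoto Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Locally coupled Kuramoto oscillators on an $n\times n$ grid support directional and spiral waves. This paper determines how much frequency noise these patterns tolerate as $n\to\infty$. For coupling $k$ and Gaussian noise of standard deviation $\sigma$, the control parameter is $\tau=\sigma\ln n/k$, and its critical value is
$$\tau_*=\frac{\pi}{2}\,\frac{\Gamma(7/8)}{\Gamma(11/8)}\approx1.926 .$$
Below $\tau_*$, both patterns persist as linearly stable locked states. The largest phase shift $\Phi$ that the noise creates between neighbors satisfies $\sqrt\pi\int_0^\Phi\cos^{3/4}u\,du=\tau$. Above $\tau_*$, no locked state keeps its phase shifts below $\pi/2$, even if any fixed number of exceptional edges is allowed. This proves, for phase-cohesive states, the logarithmic law predicted from the linearized model. It also gives the exact constant, which differs from that of the linear synchronization test.

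## I. Introduction

Coupled phase oscillators are a standard model of biological rhythms [1, 2]. When the coupling is local, a phase-locked state is a wave that travels through the tissue. Motivated by calcium waves in pancreatic islets, Yu [3] studied two such states on the square grid: a directional wave driven by a corner pacemaker, and the spiral wave of Paullet and Ermentrout [4]. That work solves small grids exactly. It also argues, from simulations and a first-order expansion, that both patterns survive weak noise. The range of noise for which this holds was left undetermined.

Random frequencies on lattices have been studied from several directions. Strogatz and Mirollo [5] proved that the probability of locking vanishes at fixed coupling as the lattice grows. Lee et al. [6] predicted from the linearized equations that locking in two dimensions needs coupling of order $\ln n$. Dörfler, Chertkov and Bullo [7] proposed a linear test for a locked state with all phase shifts below $\pi/2$. They proved it for special networks and supported it statistically for others. The rigorous test of Jafarpour and Bullo [8] loses a factor that depends on the norm of the cutset projection, which grows with the grid. For uniformly convex interactions in a random field, Dario, Harel and Peled [9] found the order of the mean-square gradient. To our knowledge, no published work establishes the logarithmic law for the nonlinear model or identifies its constant.

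This article does both, for phase-cohesive states and for the two patterns of [3]. Near the threshold the largest phase shifts are of order one, so a single linearization is not accurate. We instead linearize again at each length scale, around the local wave vector. That vector then moves from scale to scale with a maximal speed measured in an explicit Riemannian metric, and the threshold becomes a distance in this metric.

Several tools are borrowed. Linearizing at each dyadic scale is Bony's idea [10]. A diffusion in the logarithm of the scale appears in the work of Dunlap and Gu [11] on a stochastic heat equation. Grouping scales to study extremes follows [12], and Lemma 5 is Meyers' estimate [13]. Lemma 6 is in the spirit of the fluctuation argument of Aizenman and Wehr [14].

## II. Model and Main Result

The oscillators occupy $\{0,\dots,n-1\}^2$ with free boundary and obey
$$\frac{d\theta_x}{dt}=\omega_l+\omega\mathbf 1_{x=o}+\sigma\xi_x+k\sum_{y\sim x}\sin(\theta_y-\theta_x).\tag{1}$$
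Here $o=(0,0)$ is the pacemaker, $\omega\ge0$, and the $\xi_x$ are independent standard Gaussians.

The *phase shift* $\phi_e\in[-\pi,\pi]$ is the phase difference along an oriented edge $e$. An edge is *steep* if $|\phi_e|\ge\pi/2$, and a state without steep edges is *cohesive*. The shifts around a unit square sum to $2\pi$ times its *winding number*. Uniqueness and stability are meant up to a common rotation of all phases. "With high probability" (whp) means with probability tending to one as $n\to\infty$.

Define $\tau_*$, and $\Phi(\tau)$ for $0\le\tau\le\tau_*$, by
$$\tau_*=\sqrt\pi\int_0^{\pi/2}\cos^{3/4}u\,du=\frac\pi2\frac{\Gamma(7/8)}{\Gamma(11/8)},\qquad \sqrt\pi\int_0^{\Phi(\tau)}\cos^{3/4}u\,du=\tau .$$

**Theorem.** Let the parameters depend on $n$, with $\omega/k$ bounded and $\sigma\ln n/k\to\tau\in[0,\infty]$.

**(a)** Let $\tau<\tau_*$ and $\omega=0$. Whp there is exactly one cohesive locked state $\phi^\xi$. It is linearly stable, and $\max_e|\phi^\xi_e|\to\Phi(\tau)$ in probability.

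**(b)** Let $\tau<\tau_*$. Let $\phi^0$ be the noiseless directional wave, with $\limsup\omega/k<2$, or the noiseless central spiral, with $\omega=0$ and $n$ even. Whp there is a linearly stable locked state $\phi$ with the winding numbers of $\phi^0$, and
$$\max_e|\phi_e-\phi^0_e-\phi^\xi_e|\to0\quad\text{in probability}.$$
The directional wave remains cohesive. In the spiral, only the four core edges can be steep.

**(c)** Let $\tau>\tau_*$ and fix $m\ge0$. Whp no locked state, stable or not, has at most $m$ steep edges.

The critical coupling is therefore $\sigma\ln n/\tau_*\approx0.519\,\sigma\ln n$.

## III. Condition of Equilibrium State

Put $\varepsilon=\sigma/k$ and $\ell=\ln n$, and subtract from $\xi$ its spatial mean. Let $\nabla$ be the forward difference, $\nabla^*$ its adjoint, and $L=\nabla^*\nabla$. Inverses act on functions of mean zero. Sines and products of vectors are taken componentwise.

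A locked state rotates at the mean frequency, so
$$\nabla^*\sin\phi=\varepsilon\xi+\frac\omega k\,(\mathbf 1_o-n^{-2}).\tag2$$
Its Jacobian is $-k\nabla^*\cos\phi\,\nabla$. Two states with the same winding numbers differ by the gradient of a real function. A cohesive state has no winding, so it is itself a gradient, and it is linearly stable. It is also unique: for two cohesive solutions, (2) gives $\sum(\sin\phi-\sin\phi')(\phi-\phi')=0$, which forces $\phi=\phi'$.

We extend all fields to the torus $\mathbb T=(\mathbb Z/2n\mathbb Z)^2$ by the reflections $x_a\mapsto-1-x_a$, $a=1,2$. This preserves (2). Let $J=\lceil\log_2n\rceil$. Around a site $x$, define the weighted averages
$$\langle y\rangle_j=1+2^{-j}|y-x|,\qquad \mathcal A_j^\beta[f]=4^{-j}\sum_{y\in\mathbb T}\langle y\rangle_j^{-\beta}f(y).$$

The next definition allows for a pacemaker or steep edges far from $x$. A real function $\theta$ on $\mathbb T$ is *admissible at $x$* if there are fields $f$ and $\kappa$ with
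$$\nabla^*(\sin\nabla\theta-f)=\varepsilon\xi,\qquad |f|\le\kappa,\qquad |\nabla_a\theta|\le\tfrac\pi2+\kappa,\qquad \max_{1\le j\le J}\mathcal A_j^3[\kappa^2]\le\tfrac1n .\tag3$$
When $\omega=0$, a cohesive state is admissible at every site, with $\kappa=0$.

## IV. The Local Wave Vector Across Scales

Fix $\eta>0$ and put $Q_\eta=[-\pi/2+\eta,\pi/2-\eta]^2$. In this section $\varepsilon\ell$ is bounded. Constants $c,C$ may depend on that bound and on $\eta$. They do not depend on $n$, on the site, on the scale, or on the number $M$ introduced below.

### A. Decomposition of the noise

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_0$ be the identity. For $j\ge1$, let $S_j$ be the Fourier multiplier $\chi(2^j|q|)$, $q\in[-\pi,\pi]^2$. Thus $S_j$ averages over distance $2^j$, and $S_J$ takes the spatial mean. Put $\Delta_j=S_{j-1}-S_j$. For $p\in Q_\eta$ define
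$$A(p)=\operatorname{diag}(\cos p_1,\cos p_2),\qquad L_p=\nabla^*A(p)\nabla,\qquad T_j(p)=\nabla L_p^{-1}\Delta_j\nabla^*,$$
$$X_j(p;\cdot)=\nabla L_p^{-1}\Delta_j\xi,\qquad Y_j=\sum_{i=1}^jX_i,\qquad a_j^2=\mathcal A_j^3[(2^j\Delta_j\xi)^2].$$
The field $X_j$ is the linear response of a plane wave with wave vector $p$ to the noise at scale $2^j$.

**Lemma 1.** Whp, for all $x$ simultaneously,
$$\sum_{j=1}^Ja_j^2\le C\ell,\qquad \max_j\sup_{p\in Q_\eta}\mathcal A_j^{12}[|Y_j(p;\cdot)|^4]\le C\ell^2,$$
$$\sum_{j=1}^J\sup_{p\in Q_\eta}\big|T_j(p)[\sin p\;Y_j(p;\cdot)^2](x)\big|\le\ell^{5/3}.$$

All lemmas are proved in the Appendix. We work on the event of Lemma 1 from now on.

### B. Recursion for the wave vector

The *local wave vector* of $\theta$ at $x$ is $p_j=S_j\nabla\theta(x)$. It runs from $p_J=0$ to $p_0=\nabla\theta(x)$. Put $W_j=\mathcal A_j^3[|\nabla\theta-p_j|^2]$.

**Lemma 2.** Let $n$ be large, let $\theta$ be admissible at $x$, and let $j\ge1$. If $p_i\in Q_\eta$ for all $j\le i\le J$, then
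$$W_j\le C/\ell,\qquad \sum_{i=j}^J|p_{i-1}-p_i-\varepsilon X_i(p_i;x)|\le C\ell^{-1/3}.$$

We now group the scales into $M$ blocks. Here $M$ is large and stays fixed as $n\to\infty$. Put $t_b=J-\lfloor bJ/M\rfloor$ and
$$P_b=p_{t_b},\qquad Z_b(p;x)=\sum_{t_b<j<t_{b-1}}X_j(p;x),\qquad \alpha_b=\varepsilon\sum_{t_b<j\le t_{b-1}}a_j .$$
One scale is left out of each $Z_b$, which makes different blocks independent (Appendix A). Lemma 1 and the Cauchy–Schwarz inequality give
$$\sum_b\alpha_b\le C,\qquad\sum_b\alpha_b^2\le C/M.\tag4$$

Suppose that $P_0,\dots,P_{B-1}\in Q_{2\eta}$. Appendix A shows that $|X_j|+|\partial_pX_j|\le Ca_j$ at $x$. Apply Lemma 2 one scale at a time. Within block $b\le B$, the wave vector stays within $C\alpha_b+o(1)<\eta$ of $P_{b-1}$, so it remains in $Q_\eta$. Summing over the block gives, for every $p\in Q_\eta$,
$$|P_b-P_{b-1}-\varepsilon Z_b(p;x)|\le C\alpha_b\big(\alpha_b+|p-P_{b-1}|\big)+o(1).\tag5$$
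The error is uniform in $x$, $\theta$ and $\varepsilon$.

### C. Maximal speed of the wave vector

Away from the boundary, $Z_b(p;x)$ has covariance $(\ell/M)\,g(p)^{-1}+O(1)$, where
$$g(p)=4\pi\sqrt{\cos p_1\cos p_2}\;A(p).$$
We regard $g$ as a Riemannian metric on $(-\pi/2,\pi/2)^2$.

**Lemma 3.** Fix $p^1,\dots,p^M\in Q_\eta$.

(i) Whp, $\sum_b|Z_b(p^b;x)|_{g(p^b)}\le(2+6/M)\ell$ at every site $x$, including those near the boundary.

(ii) Let $x_0$ be a deterministic site at distance at least $n/4$ from the boundary. There is a random site $x$ with $|x-x_0|=o(n)$ such that, for each $b$,
$$(M/\ell)\,Z_b(p^b;x)\to\big(2g_{11}(p^b)^{-1/2},\,0\big)\quad\text{in probability}.$$

**Lemma 4.** Every path from $0$ to $p$ has $g$-length at least $2\sqrt\pi\int_0^{\max_a|p_a|}\cos^{3/4}u\,du$.

Lemma 3(ii) lets us find a site where the wave vector moves along an axis at full speed. Let $0<u\le1$ with $u\tau<\tau_*$. Put $B=\lfloor uM\rfloor$ and $\pi_b=(\Phi(b\tau/M),0)$ for $b\le B$. Choose $\eta$ with $\Phi(u\tau)\le\pi/2-3\eta$, and take $x$ from Lemma 3(ii) with $p^b=\pi_{b-1}$ for $b\le B$.

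On the axis, $\Phi'=2g_{11}^{-1/2}$. Hence (5) gives
$$|P_b-\pi_b|\le(1+C\alpha_b)|P_{b-1}-\pi_{b-1}|+C\alpha_b^2+CM^{-2}+o(1).$$
By (4) and induction, the $P_b$ stay in $Q_{2\eta}$ when $M$ is large. Therefore, whp, every $\theta$ admissible at $x$ satisfies
$$|P_B-(\Phi(u\tau),0)|\le C/M.\tag6$$

## V. Spatial Wave Patterns in the $n\times n$ Grid with Noise

### A. Largest phase shift

We prove part (a). Take $\tau<\tau'<\tau_*$ and $\eta$ with $\Phi(\tau')\le\pi/2-2\eta$. Fix a finite $1/M$-net of $Q_\eta$. Whp, Lemma 3(i) holds for all sequences of net points at once.

Let $\theta$ solve $\nabla^*\sin\nabla\theta=\varepsilon'\xi$, with $0\le\varepsilon'\le\varepsilon$ and $|\nabla_a\theta|\le\pi/2$. Fix any site $x$, and suppose that $P_0,\dots,P_{B-1}\in Q_{2\eta}$. Use (5) with the net point nearest to $P_{b-1}$. Since $g$ is Lipschitz on $Q_\eta$, the polygon $P_0P_1\cdots P_B$ has $g$-length at most
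$$(2+6/M)\,\varepsilon\ell+C\sum_b\alpha_b(\alpha_b+1/M)+o(1)\le2\tau+C/M+o(1).$$
For large $M$ this is less than $2\tau'$. By Lemma 4, both components of $P_B$ are at most $\Phi(\tau')$ in absolute value, so $P_B\in Q_{2\eta}$. Induction up to $B=M$ yields
$$\max_{x,a}|\nabla_a\theta(x)|\le\Phi(\tau')<\pi/2 .\tag7$$

Consider the set of $\varepsilon'\in[0,\varepsilon]$ for which such a solution exists on the grid. It contains $0$ and is closed by compactness. It is open by (7) and the implicit function theorem. So it contains $\varepsilon$, and $\phi^\xi$ exists. Uniqueness and stability were shown in Section III.

Letting $\tau'\downarrow\tau$ in (7) gives the upper bound on $\max|\phi^\xi|$. Taking $u=1$ and $M$ large in (6) gives the lower bound. This proves (a). ∎

We also need that large shifts are rare:
$$\phi^\xi_{e_n}\to0\ \text{ in probability, for every deterministic sequence of edges }e_n.\tag8$$
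Indeed, at a deterministic site each $\varepsilon Z_b(p;x)$ with $p$ in the net has variance $O(1/\ell)$. Summing (5) gives $|P_M|\le C/M$ whp, and $M$ is arbitrary.

**Comparison with linear theory.** Lemma 3 with all $p^b=0$ shows that the largest phase shift of the linear solution $\varepsilon L^{-1}\xi$ tends to $\tau/\sqrt\pi$. For $\tau>0$ this is strictly smaller than $\Phi(\tau)$. The test of [7] asks for the linear shifts to be below $1$, which means $\tau<\sqrt\pi\approx1.772$. That test is therefore asymptotically sufficient here, but it is not sharp.

### B. Directional wave

Both patterns are treated with the following estimate. The norms $\|\cdot\|_s$ are unnormalized and taken over edges.

**Lemma 5.** Let edge weights $|c_e|\le1$ satisfy $\sum c\,|\nabla u|^2\ge\lambda\sum|\nabla u|^2$ for all $u$, with $\lambda>0$. There are $s_0>2$ and $C$, depending only on $\lambda$, such that $\nabla^*(c\nabla u)=\nabla^*f$ implies $\|\nabla u\|_s\le C\|f\|_s$ for $2\le s\le s_0$.

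We show that each noiseless pattern satisfies, uniformly in $n$,
$$|\phi^0|\le\tfrac\pi2,\qquad\sum\cos\phi^0\,|\nabla u|^2\ge\lambda\sum|\nabla u|^2,\qquad\|\phi^0\|_s\le C_s\quad(2<s\le s_0).\tag9$$

For the directional wave put $\beta=\omega(1-n^{-2})/(2k)$, which stays below $1$. Modify the sine outside $[-\arcsin\beta,\arcsin\beta]$ to an odd, strictly increasing, continuous function of linear growth. By convex minimization, the modified noiseless equation has a real solution $\theta$, unique up to a constant. It is therefore symmetric about the diagonal through $o$.

If $x\sim y$ and $\theta_x>\theta_y$, this edge and its mirror image are distinct edges leaving the set $\{\theta\ge\theta_x\}$. Every edge leaving that set carries a positive flux, and by (2) the total is at most $2\beta$. So every flux is at most $\beta$. Hence $\phi^0=\nabla\theta$ solves the original equation, with $|\phi^0|\le\arcsin\beta$. This gives the first two bounds in (9).

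The pacemaker term in (2) equals $\nabla^*f^0$ with $|f^0(y)|\le C/(1+|y|)$, by Appendix A. Lemma 5 with $c=\sin\phi^0/\phi^0\in[2/\pi,1]$ gives the last bound.

### C. Spiral wave

We recall the construction of [4]. Place the origin at the center of the grid, and require $\theta$ to transform like the polar angle under the symmetries of the square. Then $\theta=\pi/4$ on the half-diagonal $x_1=x_2>0$, and the unknown phases lie in the sector $0<x_2<x_1$. The reduced vector field points weakly inward on the cube where these phases lie in $[0,\pi/4]$. It therefore has a zero there, which is the central spiral.

The four core edges have shifts of size $\pi/2$. Edges that cross no coordinate axis have shifts of size at most $\pi/4$. A non-core edge that crosses an axis has shift $2\theta_x$ up to sign, where
$$\sin2\theta_x\le3\sin(\pi/4-\theta_x).$$
This forces $\theta_x<\pi/6$, because $\sin(\pi/3)>3\sin(\pi/12)$. So $\cos\phi^0\ge1/2$ outside the core. The core edges are bypassed by edge-disjoint paths of three non-core edges, which gives the second bound in (9) with $\lambda=1/8$.

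Let $\phi^{\rm pol}$ denote the phase shifts of the polar angle. It has the same winding numbers as $\phi^0$, and $|\phi^{\rm pol}(y)|\le C/(1+|y|)$. Write $\phi^0=\phi^{\rm pol}+\nabla u$. With $c=\sin\phi^0/\phi^0$ we have $\nabla^*(c\nabla u)=-\nabla^*(c\,\phi^{\rm pol})$, and Lemma 5 completes (9).

### D. Persistence of both patterns

We prove part (b). Put
$$\phi^1=\phi^0+\phi^\xi,\qquad\mathcal E=\sin\phi^0+\sin\phi^\xi-\sin\phi^1 .$$
Then $|\mathcal E|\le|\phi^0||\phi^\xi|$.

For $t>0$, the set $\mathcal B_t=\{|\phi^0|>t\}$ is deterministic and has bounded size by (9). By (8), $\phi^\xi\to0$ on it. For $2<s'<s\le s_0$, the remaining edges contribute at most $Ct^{s-s'}$ to $\|\mathcal E\|_s^s$. Hence $\|\mathcal E\|_s\to0$ in probability.

Fix $t<\pi/2-\Phi(\tau)$. Outside $\mathcal B_t$, $|\phi^1|$ stays bounded away from $\pi/2$. On $\mathcal B_t$, $\phi^1=\phi^0+o(1)$. So $\cos\phi^1\ge c\cos\phi^0-o(1)$ on all edges, and Lemma 5 applies to the weights $\cos\phi^1$.

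The field $\phi=\phi^1+\nabla r$ solves (2) exactly when
$$\nabla^*(\cos\phi^1\,\nabla r)=\nabla^*\big(\mathcal E-N(\nabla r)\big),\qquad N(v)=\sin(\phi^1+v)-\sin\phi^1-v\cos\phi^1 .$$
Since $\|\cdot\|_\infty\le\|\cdot\|_s$,
$$\|N(v)-N(v')\|_s\le(\|v\|_s+\|v'\|_s)\,\|v-v'\|_s .$$
For $s>2$ close to $2$, the contraction principle gives a solution with $\|\nabla r\|_\infty\le C\|\mathcal E\|_s\to0$. Adding gradients does not change the winding numbers. The bounds on $\phi^1$ then give linear stability and the claims about steep edges. This proves (b). ∎

### E. Strong noise case

Lemma 2 does not apply as the wave vector approaches $\pi/2$, because $L_p$ degenerates there. The remaining distance is covered by an estimate that needs no lower bound on the cosines.

A *domino of size $r$* is a rectangle of $2r\times r$ sites. If it contains no steep edge, the phases lift to a real function on it. Its *slope* is the mean of this function on the right half, minus the mean on the left half, divided by $r$. The slope is a convex combination of horizontal phase shifts, with weights at most $r^{-2}$.

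**Lemma 6.** For $\gamma>0$ and $m\ge0$ there is $\rho>0$ with the following property. Let $\varepsilon\ge1/\ell$ and $j\ge\gamma\ell$. Whp, in every locked state with at most $m$ steep edges, every domino of size $2^j$ without a steep edge has slope at most $\pi/2-\rho\varepsilon j/2$.

We prove part (c). If $\tau=\infty$, take $j=\lfloor J/2\rfloor$. Some domino of size $2^j$ avoids the steep edges, and its slope exceeds $-\pi/2$. This contradicts Lemma 6, since $\varepsilon j\to\infty$.

Now let $\tau_*<\tau<\infty$. Put $\gamma=1-\tau_*/\tau$ and take $\rho$ from Lemma 6. Choose $u<\tau_*/\tau$, and then $M$, so that (6) makes the first component of $P_B$ exceed $\pi/2-\rho\gamma\tau/4$. Apply (6) from $m+1$ starting sites at mutual distances at least $cn$. The resulting sites depend only on the noise.

Suppose that a locked state $\phi$ has at most $m$ steep edges. One of these sites, $x$, is then at distance at least $c'n$ from the set $\mathcal S$ formed by $o$, the steep edges, and their mirror images.

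Write $\phi=\nabla\theta+\phi^*$ with $\nabla^*\phi^*=0$. By reflection symmetry $\phi$ has mean zero on $\mathbb T$, so $\phi^*=\operatorname{curl}^*L^{-1}\operatorname{curl}\phi$. The curl is bounded and vanishes on squares without a steep edge. By Appendix A,
$$|\phi^*(y)|+|f^0(y)|\le\frac{C}{1+\operatorname{dist}(y,\mathcal S)} .$$
Take $f=f^0+\sin\nabla\theta-\sin\phi$, and let $\kappa$ be a large multiple of the right side. Then $\mathcal A_j^3[\kappa^2]\le C\ell/n^2$ for all $j$, so $\theta$ is admissible at $x$.

Put $j=t_B$, so that $j\ge\gamma\ell$ and $2^j=o(n)$. A domino of size $2^j$ with a corner at $x$ contains no steep edge. Since $W_j\le C/\ell$, its slope is at least $\pi/2-\rho\gamma\tau/4-o(1)$. Lemma 6 bounds the same slope by $\pi/2-\rho\gamma\tau/2+o(1)$. This contradiction proves (c). ∎

## VI. Conclusion

The directional wave and the central spiral have the same noise threshold, $\sigma=\tau_*k/\ln n$. Below it, the noisy pattern is the noiseless pattern plus the full nonlinear response to the noise, up to a uniformly small error. Typical phase shifts tend to zero. The threshold is set by rare sites where the noise pushes the local wave vector in the same direction at every scale, and a pacemaker does not move it.

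The theorem concerns uniform coupling and Gaussian frequencies. It does not exclude locked states above $\tau_*$, and stable states with steep edges were observed in [6]. It shows that any such state must have a number of steep edges that diverges with the grid. Whether every stable state above $\tau_*$ must contain spiral cores is not decided here.

## References

1. A. T. Winfree, J. Theor. Biol. **16**, 15 (1967).
2. S. H. Strogatz, Physica D **143**, 1 (2000).
3. Y. Yu, *Spatial wave pattern in locally coupled Kuramoto model*, arXiv:2304.04636.
4. J. E. Paullet and G. B. Ermentrout, SIAM J. Appl. Math. **54**, 1720 (1994).
5. S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988).
6. T. E. Lee, H. Tam, G. Refael, J. L. Rogers and M. C. Cross, *Vortices and the entrainment transition in the 2D Kuramoto model*, arXiv:1006.3600.
7. F. Dörfler, M. Chertkov and F. Bullo, *Synchronization in complex oscillator networks and smart grids*, arXiv:1208.0045.
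8. S. Jafarpour and F. Bullo, *Synchronization of Kuramoto oscillators via cutset projections*, arXiv:1711.03711.
9. P. Dario, M. Harel and R. Peled, *Random-field random surfaces*, arXiv:2101.02199.
10. J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981).
11. A. Dunlap and Y. Gu, *A forward-backward SDE from the 2D nonlinear stochastic heat equation*, arXiv:2010.03541.
12. E. Bolthausen, J.-D. Deuschel and G. Giacomin, Ann. Probab. **29**, 1670 (2001).
13. N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).
14. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
15. R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chap. 2.
16. J. D. Biggins, Adv. Appl. Probab. **8**, 446 (1976).
17. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. I.

## VII. Appendix

### A. Kernel and covariance estimates

We use three standard Gaussian facts.

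- *Concentration* [15]. A $K$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2K^2)}$.
- *Sudakov–Fernique inequality* [15]. If one centered Gaussian process has larger mean-square increments than another, its expected maximum is at least as large.
- *Branching random walk* [16]. On a $d$-ary tree with independent $\mathcal N(0,v)$ steps, the expected maximum at depth $h$ is $(\sqrt{2v\ln d}+o(1))h$.

**Kernels.** Call $K$ a *$j$-kernel* if $|K(y)|\le C_\beta4^{-j}(1+2^{-j}|y|)^{-\beta}$ for every $\beta$. A smooth symbol supported in $|q|\le C2^{-j}$, whose derivatives of order $r$ are $O(2^{jr})$, has a $j$-kernel. This follows by integration by parts and periodization.

In particular $\Delta_j$, $T_j(p)$ and $2^{-j}\nabla L_p^{-1}\Delta_j$ have $j$-kernels. So do their derivatives in $p$ and their compositions with $2^j\nabla$. For a $j$-kernel,
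$$|K*f(y)|\le C\langle y\rangle_j^3\,\mathcal A_j^3[|f|].\tag{A1}$$
With $\Delta_0=0$, we have $\Delta_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\Delta_j$. Hence, at every site $y$,
$$2^j|\Delta_j\xi|+|X_j|+|\partial_pX_j|+2^j|\nabla X_j|\le Ca_j\langle y\rangle_j^3.\tag{A2}$$

Now let $K$ be the kernel with $K*\xi=\sum_{i<r\le j}X_r(p;\cdot)$. Summing over scales gives
$$|K(y)|\le C(1+|y|)^{-1}(1+2^{-j}|y|)^{-3}.$$
In particular, the kernel of $\nabla L^{-1}$ is bounded by $C/(1+|y|)$.

**Covariances.** Let $\mathcal G$ be the four-element group generated by the reflections. Then
$$\operatorname{Cov}\big(K*\xi(x),K*\xi(y)\big)=\sum_{\varsigma\in\mathcal G}\sum_{z\in\mathbb T}K(x-z)K(y-\varsigma z)^{\mathsf T}.\tag{A3}$$
By the bound on $K$, the term indexed by $\varsigma$ has size at most
$$C\ln\Big(2+\frac{2^j}{1+|x-\varsigma y|}\Big).\tag{A4}$$
Formula (A3) also holds for two different kernels. The symbols of $\Delta_r$ and $\Delta_{r'}$ are radial and have product zero when $|r-r'|\ge2$. So $X_r$ and $X_{r'}$ are then independent, and the blocks $Z_b$ are independent.

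For $x=y$, Parseval's identity evaluates the term $\varsigma=\mathrm{id}$ as
$$\frac1{4\pi^2}\int_{2^{-j}<|q|<2^{-i}}\frac{qq^{\mathsf T}}{(q\cdot A(p)q)^2}\,dq+O(1)=(j-i)\ln2\;g(p)^{-1}+O(1).\tag{A5}$$
The smooth cutoffs, the relative lattice correction $O(|q|)$, and the replacement of the sum by an integral each cost $O(1)$. The angular integral follows by differentiating
$$\int_0^{2\pi}\frac{dt}{c_1\cos^2t+c_2\sin^2t}=\frac{2\pi}{\sqrt{c_1c_2}}$$
in $c_1$ and $c_2$.

### B. Proof of Lemma 1

It suffices to prove each bound at a fixed $x$ with probability $1-O(n^{-3})$.

**First bound.** The seminorm $(\sum_ja_j^2)^{1/2}$ is at most $(\sum_j\|\Delta_j\xi\|_2^2)^{1/2}$, so it is $C$-Lipschitz in the noise. Its mean square is $O(\ell)$, because $\operatorname{Var}\Delta_j\xi(y)\le C4^{-j}$. Concentration gives the bound.

Once it holds at all sites, (A2) gives $|Y_j|+|\partial_pY_j|\le C\ell$ everywhere. In the other two bounds we may therefore restrict $p$ to a net of mesh $\ell^{-2}$, which has $O(\ell^4)$ points.

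**Second bound.** The seminorm $\mathcal A_j^{12}[|Y_j|^4]^{1/4}$ has mean $O(\sqrt\ell)$. By Young's inequality, $\|X_i\|_4\le C2^{i/2}\|\xi\|_2$. So its Lipschitz constant is at most $C2^{-j/2}\sum_{i\le j}2^{i/2}\le C$. Concentration and a union bound over $j$ and the net give the bound.

**Third bound.** Let $K=K^+-K^-$ be an entry of the kernel of $T_j(p)$, split into positive and negative parts. Let $Y$ be a component of $Y_j(p;\cdot)$. We must bound $N_+^2-N_-^2$, where
$$N_\pm^2=\sum_yK^\pm(x-y)\,Y(y)^2 .$$
These are seminorms in the noise, and
$$N_\pm\le C\sum_{i\le j}2^{i-j}\|\Delta_i\xi\|_2 .\tag{B1}$$
In particular they are $C$-Lipschitz, so their variances are bounded.

By (A3) and (A4), $\operatorname{Var}Y(y)$ is a constant plus $O(\ln(2+2^j/(1+d_y)))$, where $d_y$ is the distance to the mirror lines. The constant drops out because $\sum K=0$. The logarithm has bounded average at scale $2^j$. Thus $\mathbb EN_+^2-\mathbb EN_-^2=O(1)$, and so $\mathbb E(N_+-N_-)=O(1)$.

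Let $U$ be the sum over $j$ of the maximum of $|N_+-N_-|$ over the net and the entries. Concentration gives $\mathbb EU\le C\ell\sqrt{\ln\ell}$. Also $U$ is $C\sqrt\ell$-Lipschitz, by (B1) and $\sum_i\|\Delta_i\xi\|_2\le C\sqrt\ell\,\|\xi\|_2$. So $U\le C\ell\sqrt{\ln\ell}$ with probability $1-O(n^{-3})$.

The second bound gives $N_++N_-\le C\sqrt\ell$. The required sum is therefore at most $C\ell^{3/2}\sqrt{\ln\ell}\le\ell^{5/3}$. ∎

### C. Proof of Lemma 2

Below, $j$ is any scale with $p_i\in Q_\eta$ for all $i\ge j$.

**Step 1: one scale.** Put $R_j=\sin\nabla\theta-\sin p_j-A(p_j)(\nabla\theta-p_j)$, so that $|R_j|\le|\nabla\theta-p_j|^2$. Equation (3) gives the exact identity
$$\Delta_j\nabla\theta=\varepsilon X_j(p_j;\cdot)-T_j(p_j)(R_j-f).\tag{C1}$$
Define
$$d_j=\varepsilon a_j+W_j+n^{-1/2},\qquad D_j=\sum_{i=j+1}^J2^{j-i}d_i .$$
By (A1) and (A2), both $|\Delta_j\nabla\theta|$ and $2^j|\nabla\Delta_j\nabla\theta|$ are at most $Cd_j\langle y\rangle_j^3$. Summing over the coarser scales gives
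$$|S_j\nabla\theta(y)-p_j|+2^j\varepsilon|S_j\xi(y)|\le CD_j\langle y\rangle_j^4.\tag{C2}$$

**Step 2: the finer scales respond linearly.** Write $p=p_j$ and
$$z=\varepsilon Y_j(p;\cdot),\qquad e=\nabla\theta-p-z,\qquad E_j^2=\mathcal A_j^{12}[|e|^2].$$
We claim that
$$E_j\le C(\ell^{-1}+D_j).\tag{C3}$$

Put $F=\sin\nabla\theta-f-\sin p-A(p)z$ and $\zeta=|z|^2+\kappa$. Then $\nabla^*F=\varepsilon S_j\xi$. For some $\lambda>0$ depending only on $\eta$, we have pointwise
$$|F|\le|e|+\zeta,\qquad F\cdot e\ge\lambda|e|^2-C\zeta^2 .\tag{C4}$$
The first inequality follows from Taylor's formula. For the second there are two cases.

- If $|z|\le\eta/2$, then $p+z\in Q_{\eta/2}$. Projecting $\nabla\theta$ onto $[-\pi/2,\pi/2]^2$ changes it by $O(\kappa)$. The secant slopes of the sine between that projection and $p+z$ are bounded below, and Young's inequality finishes the estimate.
- If $|z|>\eta/2$, then $|e|+|F|\le C\zeta$, and the inequality is immediate.

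Now put
$$v=(1-S_j)(\theta-\varepsilon L_p^{-1}\xi),\qquad u=S_j\nabla\theta-p,$$
so that $e=\nabla v+u$. For an integer $h\ge1$ to be chosen, let $w(y)=4^{-j}\langle y\rangle_{j+h}^{-12}$, and let $\|\cdot\|$ be the norm of $L^2(w)$. Then $|\nabla w|\le C2^{-j-h}w$.

Since $S_{j+1}v=0$, we have $v=\sum_{i\le j+1}L^{-1}\Delta_i\nabla^*\nabla v$. For these $i$, convolution with an $i$-kernel is bounded on $L^2(w)$ uniformly in $h$. Therefore $\|v\|\le C2^j\|\nabla v\|$, with $C$ independent of $h$.

Test $\nabla^*F=\varepsilon S_j\xi$ against $wv$ and use (C4). This gives
$$\lambda\|e\|^2\le C\|\zeta\|^2+\|F\|\|u\|+C2^j\varepsilon\|S_j\xi\|\,\|\nabla v\|+C2^{-h}\|F\|\|\nabla v\| .$$
Fix $h$ so that the last coefficient is at most $\lambda/2$. Insert $\|F\|\le\|e\|+\|\zeta\|$ and $\|\nabla v\|\le\|e\|+\|u\|$ to obtain
$$\|e\|\le C\big(\|\zeta\|+\|u\|+2^j\varepsilon\|S_j\xi\|\big).$$
With $h$ fixed, $w$ is comparable to the weight of $\mathcal A_j^{12}$. Lemma 1 and (3) give $\|\zeta\|\le C/\ell$, and (C2) bounds the other two terms. This proves (C3).

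**Step 3: induction on the scale.** Suppose that $W_i\le\ell^{-1/2}$ for all $i>j$, which is vacuous for $j=J$. Then $d_i\le C\ell^{-1/2}$ for $i>j$. By (C3) and Lemma 1,
$$\mathcal A_i^{12}[|\nabla\theta-p_i|^2]\le C/\ell\qquad(i\ge j).$$
Step 1 also gives $|p_i-p_j|\le C(i-j)\ell^{-1/2}$. Comparing weights on dyadic annuli,
$$W_j\le C\sum_{i=j}^J2^{j-i}\mathcal A_i^{12}[|\nabla\theta-p_j|^2]\le\frac C\ell\sum_{r\ge0}2^{-r}(1+r^2).$$
The constant does not depend on $j$. For large $n$ the induction closes, and $W_j\le C/\ell$.

**Step 4: summing the errors.** We now have $\sum_jd_j\le C$. So (C3) gives $\sum_jE_j\le C$ and $E_j\le C\ell^{-1/2}$. Taylor's formula gives
$$R_j=-\tfrac12\sin p_j\;z^2+O\big(|z|^3+|z||e|+|e|^2\big).$$
After $T_j(p_j)$ is applied at $x$, the remainder contributes at most $C(\ell^{-3/2}+\ell^{-1/2}E_j)$. Its sum over $j$ is $O(\ell^{-1/2})$.

By the third bound of Lemma 1, the quadratic terms contribute at most $\varepsilon^2\ell^{5/3}\le C\ell^{-1/3}$ in total. The terms containing $f$ contribute $O(\ell n^{-1/2})$. Since $p_{j-1}-p_j=\Delta_j\nabla\theta(x)$, the lemma follows from (C1). ∎

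### D. Proof of Lemma 3

By (A2) and Lemma 1, $Z_b$ changes by $O(\sqrt\ell)$ over distances $O(2^{t_b})$. Put $v_b=(M/\ell)\,|Z_b(p^b;x)|_{g(p^b)}$.

**Part (i).** Call a coordinate of $x$ *near* in block $b$ if it is within $2^{t_{b-1}}$ of a mirror line. Let $\nu_b$ be the number of near coordinates, and put $\mu_b=2^{\nu_b}$. The sequence $\mu_b$ is nonincreasing, and $\mu_1=4$.

In (A3), a reflection that flips a coordinate which is not near contributes $O(1)$, by (A4). As a quadratic form, each of the other $\mu_b$ terms is at most the identity term, by Cauchy–Schwarz. So
$$\operatorname{Cov}Z_b\le(1+o(1))\,\mu_b\,(\ell/M)\,g(p^b)^{-1}.$$
Independence of the blocks and the chi-square tail bound give, for fixed $B$ and $T>0$,
$$\mathbb P\Big(\sum_{b\le B}v_b^2/\mu_b\ge T\Big)\le n^{-T/(2M)+o(1)}.$$

Divide the grid into cells of side $2^{t_B}$, and fix which coordinates are near in blocks $1,\dots,B$. A coordinate that is last near in block $b'\le B$ ranges over at most $Cn^{(B-b'+1)/M}$ cell positions. Since $2-\nu_b\le2/\mu_b$, the number of relevant cells is at most
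$$Cn^{\left(2+\sum_{b\le B}2/\mu_b\right)/M}.$$
Take $T=5+\sum_{b\le B}4/\mu_b$, and apply a union bound over one representative of each cell and pattern. Whp, for all $x$ and $B$,
$$\sum_{b\le B}(v_b^2-4)/\mu_b\le6 .$$
Summation by parts against the nonincreasing $\mu_b$ gives $\sum_{b\le M}(v_b^2-4)\le24$. Hence $\sum_bv_b\le\sqrt{M(4M+24)}\le2M+6$.

**Part (ii).** We choose sites $x_1,\dots,x_M$ in turn. Each $x_b$ depends only on the first $b$ blocks and satisfies $|x_b-x_{b-1}|\le2^{t_{b-1}}/\ell$. All these sites lie within $o(n)$ of $x_0$, so the reflected terms of (A3) are $O(1)$.

Condition on $x_{b-1}$, which is independent of $Z_b$. Let $U$ be the first component of $g_{11}(p^b)^{1/2}Z_b(p^b;\cdot)$. Fix a large even integer $H$, and let $h$ be maximal with $2^{t_b}H^{h+1}\le2^{t_{b-1}}/\ell$. Then $h\ln H\sim\ell/M$. Consider the candidate sites
$$x_{b-1}+2^{t_b}\sum_{r=1}^hH^r\delta_r,\qquad \delta_r\in\{0,\dots,H/2-1\}^2 .$$

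If the highest digit at which two candidates $y,y'$ differ is $r$, then $|y-y'|\ge2^{t_b}H^r/2$. Split $U$ at a scale $2^i\asymp|y-y'|$. The finer scales contribute $O(1)$ to the covariance, by (A4). The coarser scales contribute at most $(t_{b-1}-i)\ln2+C$, by (A5). The cross terms are $O(1)$, since only adjacent scales are correlated. Consequently
$$\mathbb E\big(U(y)-U(y')\big)^2\ge2r(\ln H-C).$$

The right side is the mean-square increment of a branching random walk with $H^2/4$ children and step variance $\ln H-C$. By the three Gaussian facts, whp the maximum of $U$ over the candidates is at least
$$(1-o(1))\,h\sqrt{2(\ln H-C)\ln(H^2/4)} .$$
Letting $H\to\infty$ slowly, this is $(2-o(1))\ell/M$. Let $x_b$ be a maximizer.

There are at most $n^{2/M}$ candidates, so the chi-square bound gives $v_b\le2+o(1)$ at all of them. Since $g$ is diagonal, $(M/\ell)Z_b(p^b;x_b)$ has the stated limit. The later moves total at most $2^{t_b}$ and change $Z_b$ by $O(\sqrt\ell)$. Take $x=x_M$. ∎

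### E. Proof of Lemma 4

Use the coordinates $y_a=\int_0^{p_a}\sqrt{\cos u}\,du$, and put $h(y_a)=-\ln\cos p_a$. The line element becomes
$$ds=2\sqrt\pi\,e^{-(h(y_1)+h(y_2))/4}\,|dy| .$$
The function $h$ is even, with $h(0)=h'(0)=0$. Its second derivative is $1/\cos p_a+\frac32\sin^2p_a/\cos^3p_a$, which increases with $|y_a|$. So $h(y)/y^2$ increases with $|y|$. It follows that $h(y_1)+h(y_2)\le h(|y|)$ wherever the right side is defined.

A path from $0$ to $p$ must reach the circle $|y|=R$, where $R=\max_a|y_a(p)|$. Its length is therefore at least $2\sqrt\pi\int_0^Re^{-h(y)/4}\,dy$. Changing variables back gives the claim. ∎

### F. Proof of Lemma 5

Let $\Pi=\nabla L^{-1}\nabla^*$ be the orthogonal projection onto gradients. On $\mathbb T$ we have $\Pi=\sum_jT_j(0)$. Its kernel is therefore $O((1+|y|)^{-2})$, with differences $O((1+|y|)^{-3})$. By the Calderón–Zygmund theorem [17], an operator with such a kernel that is bounded in $\|\cdot\|_2$ is bounded in $\|\cdot\|_4$, with a constant independent of $n$. Reflection transfers this bound to the grid.

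The operator $\Pi(1-c)\Pi$ thus has norm at most $1-\lambda$ in $\|\cdot\|_2$ and at most $C$ in $\|\cdot\|_4$. By Riesz–Thorin interpolation, its norm in $\|\cdot\|_s$ is at most $1-\lambda/2$ for $2\le s\le s_0$. The equation can be written as
$$\nabla u=\Pi(1-c)\Pi\,\nabla u+\Pi f,$$
and the claim follows. ∎

### G. Proof of Lemma 6

**Step 1: subdividing a domino.** A domino of size $r\ge2$ has six *children* of size $r/2$. Three lie in its upper half and three in its lower half, at horizontal offsets $0$, $r/2$ and $r$.

Define the slope of each half as the difference of its right and left means, divided by $r$. It is the average of the slopes of its three children, with weights $\frac14,\frac12,\frac14$. The two halves have the slope of the domino plus and minus a number $D$. So some child has a slope that exceeds the domino's by at least $|D|$.

Explicitly, $\langle\psi,\theta\rangle=r^2D/\sqrt2$, where $\psi=\pm1/(\sqrt2\,r)$ in a checkerboard pattern on the four quadrants of the domino. Call the domino *flat* if $|D|\le\rho\varepsilon$.

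**Step 2: a determinant bound.** Fix a chain of successive children. Select $d$ of its members, of sizes $r_1>\dots>r_d\ge2$, with functions $\psi_1,\dots,\psi_d$.

Each $\psi_i$ sums to zero on every column, and the earlier ones are constant along the columns of its domino. So the $\psi_i$ are orthonormal. Let $G_{ii'}=\langle\psi_i,L^{-1}\psi_{i'}\rangle$. Summing $\psi_i$ along rows writes it as $\nabla^*$ of a field of norm at most $r_i$. Hence $G_{ii}\le r_i^2$.

Let $w_i(y)$ be $\psi_i(y)$ times the distance in $\mathbb Z^2$ from $y$ to the complement of its quadrant. Then $w_i$ also sums to zero on columns, so it is orthogonal to the earlier $\psi$'s. Moreover $\langle\psi_i,w_i\rangle\ge cr_i$ and $\|\nabla w_i\|_2\le C$.

Thus, in the $L^{-1}$ norm, $\psi_i$ is at distance at least $cr_i$ from the span of the earlier functions. Therefore
$$\det G\ge\prod_i cr_i^2 .\tag{G1}$$

**Step 3: many flat dominoes are unlikely.** Sort the states with at most $m$ steep edges into classes. A class fixes the steep edges and the winding numbers. It also fixes an interval of length $1/n$ for the shift on each steep edge. There are at most $n^{C(m+1)}$ classes. Fix one whose steep edges avoid the chain.

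Condition on the part of $\xi$ orthogonal to the $\psi_i$. The coordinates $t_i=\langle\psi_i,\xi\rangle$ remain independent standard Gaussians. For a locked state in the class, put
$$T=\varepsilon G^{1/2}t,\qquad\Psi=G^{-1/2}\big(\langle\psi_i,\theta\rangle\big)_{i\le d}.$$

Consider two locked states in the class, with noise coordinates $t$ and $t'$. They differ by a gradient. On non-steep edges we have $(\sin a-\sin b)(a-b)\ge(\sin a-\sin b)^2$. So (2) gives
$$\begin{aligned}\langle T-T',\Psi-\Psi'\rangle&=\sum_e(\sin\phi_e-\sin\phi'_e)(\phi_e-\phi_e')\\&\ge\|\sin\phi-\sin\phi'\|_2^2-2m/n^2\\&\ge|T-T'|^2-2m/n^2 .\end{aligned}$$
The last step projects $\sin\phi-\sin\phi'$ onto gradients. Hence
$$|T-T'|\le|\Psi-\Psi'|+\sqrt{2m}/n.\tag{G2}$$

If all $d$ selected dominoes are flat, then $\Psi$ lies in the convex set
$$\mathcal K=G^{-1/2}\prod_i\big[-\rho\varepsilon r_i^2/\sqrt2,\ \rho\varepsilon r_i^2/\sqrt2\,\big].$$
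Since $G_{ii}\le r_i^2$, this set contains the ball of radius $r_0=\rho\varepsilon/2$ about the origin. For large $n$ we have $r_0\ge\sqrt{2m}/n$.

Let $V$ be the volume of a ball of radius $r_0/2$. A maximal $r_0$-separated subset of $\mathcal K$ has at most $2^d\operatorname{vol}\mathcal K/V$ points, and the balls of radius $r_0$ about them cover $\mathcal K$. By (G2), the values of $T$ belonging to one such ball lie in a ball of radius $3r_0$. So the possible values of $T$ have volume at most $12^d\operatorname{vol}\mathcal K$.

The density of $t$ is at most $1$. By (G1), the probability that some locked state in the class makes all $d$ dominoes flat is therefore at most
$$\frac{12^d\prod_i\sqrt2\,\rho\varepsilon r_i^2}{\varepsilon^d\det G}\le(C\rho)^d .$$

**Step 4: union bound.** There are at most $n^26^j$ chains with sizes $2^j,\dots,2$, and each has at most $2^j$ subfamilies. The probability that some locked state has a chain, free of steep edges, with at least $j/2$ flat members is at most
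$$n^{C(m+1)}\,12^j\,(C\rho)^{j/2}.$$
Since $j\ge\gamma\ell$, this tends to zero when $\rho$ is small in terms of $\gamma$ and $m$.

On the complementary event, start from any domino of size $2^j$ without a steep edge, and always pass to the child of largest slope. The slope increases by at least $\rho\varepsilon j/2$ in total. The final domino is a single edge that is not steep, so its slope is below $\pi/2$. ∎
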